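\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\rightsquigarrow}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Unstable dimension variability and shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether two saddles with different indices in one chain recurrence class are enough to destroy the shadowing property. The known proofs require some domination or a genericity hypothesis. We show that neither is needed for real analytic diffeomorphisms in any dimension, or for $C^\infty$ diffeomorphisms in dimension three. As an application, almost every noisy trajectory on a chain transitive attractor of this kind fails to be shadowed.
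\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Consider a homeomorphism $f$ of a compact metric space. A sequence $(x_n)$, indexed by an interval of integers, is a \emph{$\delta$-pseudo-orbit} if $d(f(x_n),x_{n+1})<\delta$ for all $n$. A finite one is called a \emph{$\delta$-chain}. The sequence is \emph{$\vep$-shadowed} by $y$ if $d(f^n(y),x_n)\le\vep$ for all $n$. The map $f$ has the \emph{shadowing property} if each $\vep>0$ admits a $\delta>0$ such that all $\delta$-pseudo-orbits $(x_n)_{n\in\mathbb Z}$ are $\vep$-shadowed. Anosov and Bowen established this property near hyperbolic sets, and it is the usual reason for trusting a computed trajectory.

Strong forms of shadowing are well understood: both the $C^1$-robust and the Lipschitz version are equivalent to structural stability \cite{Sa,PT}. Much less is known about the property itself. Dawson, Grebogi, Sauer and Yorke \cite{DGSY} argued, on numerical and heuristic grounds, that it breaks down when the number of expanding directions varies within an attractor. This phenomenon is known as \emph{unstable dimension variability} \cite{KKGOY}. Their principle leads to the problem studied here.

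\medskip
\noindent\textbf{Problem.} \emph{Must shadowing fail whenever a chain recurrence class contains hyperbolic periodic points with different indices?}
\medskip

In what follows $M$ is a closed manifold and $f$ is a diffeomorphism of $M$. The \emph{index} of a hyperbolic periodic point $p$ is $\ind(p)=\dim W^u(p)$. We write $x\ch y$ if for every $\delta>0$ there is a $\delta$-chain of positive length from $x$ to $y$. The \emph{chain recurrence classes} are the equivalence classes of the relation ``$x\ch y$ and $y\ch x$'' on the set $\{x: x\ch x\}$.

An \emph{attractor} is a set $X=\bigcap_{n\ge0}f^n(U)$, where $U$ is open and $f(\overline U)\subset U$. The choice $X=M$ is allowed. It is \emph{chain transitive} if $x\ch y$ for all $x,y\in X$. We say that $f$ is \emph{shadowable on $X$} if the condition defining the shadowing property holds for pseudo-orbits contained in $X$.

Bonatti, D\'iaz and Turcat answered the problem in the presence of an invariant splitting.

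\begin{thm}[\cite{BDT}]\label{bdt}
A transitive, strongly partially hyperbolic diffeomorphism of a closed three-manifold with saddles of indices one and two does not have the shadowing property.
\end{thm}

Yuan and Yorke \cite{YY} treated attractors with fixed points of indices one and two, assuming that one direction is more expanded than the others. Abdenur and D\'iaz \cite{AD} showed that shadowing fails on a $C^1$-open and dense set of robustly non-hyperbolic transitive diffeomorphisms. Sumi, Varandas and Yamamoto \cite{SVY} obtained the analogue of Theorem \ref{bdt} for the specification property, for partially hyperbolic maps in any dimension.

Let $p\ch q$ and $\ind(p)<\ind(q)$. If $W^u(p)$ misses $W^s(q)$, as it does for Kupka--Smale maps, then shadowing fails at once. The real question concerns the maps for which these manifolds meet, and for a given map it is rarely possible to exclude such an intersection. The lack of transversality is not in itself an obstruction: Petrov \cite{Pe} showed that in dimension three shadowing does not force even topological transversality. Our first result solves the problem for analytic maps, with no further hypothesis.

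\begin{maintheorem}\label{analytic}
Let $f$ be a real analytic diffeomorphism, and let $p,q$ be hyperbolic periodic points in an attractor $X$. If $p\ch q$ and $\ind(p)<\ind(q)$, then $f$ is not shadowable on $X$.
\end{maintheorem}

In particular, if an analytic diffeomorphism has the shadowing property, then the index is constant on each chain recurrence class. For smooth maps we need some recurrence.

\begin{maintheorem}\label{smooth}
Let $f$ be a $C^\infty$ diffeomorphism, and let $p,q$ be hyperbolic periodic points in an attractor $X$, with $p\ch q$ and $1=\ind(p)<\ind(q)$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\dim W^s(q)=1$ and $q\ch p$;
\item[(ii)] $W^u(q)$ and $W^s(q)$ meet transversally at a point other than $q$.
\end{enumerate}
Then $f$ is not shadowable on $X$.
\end{maintheorem}

Case (i) covers all pairs of saddles with different indices in one class of a three-manifold. So for smooth maps both transitivity and partial hyperbolicity can be dropped from Theorem \ref{bdt}.

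\begin{maincorollary}\label{dim3}
Let $f$ be a $C^\infty$ diffeomorphism of a closed three-manifold. If a chain recurrence class of $f$ contains hyperbolic periodic points with different indices, then $f$ does not have the shadowing property.
\end{maincorollary}

The failure is not confined to exceptional pseudo-orbits. A \emph{random $\delta$-orbit} is a Markov chain in which $x_{n+1}$ is uniformly distributed, for a Riemannian volume, in the ball $B(f(x_n),\delta)$. An ergodic measure is \emph{hyperbolic} if it has no zero Lyapunov exponent. The next conclusion is called absolute nonshadowability in \cite{YY}.

\begin{maincorollary}\label{random}
Suppose that $f$ is real analytic, or that $f$ is $C^\infty$ and $\dim M=3$. Let $X$ be a chain transitive attractor carrying two hyperbolic ergodic measures with different numbers of positive exponents. Then there is $\vep>0$ such that, for all small $\delta>0$ and all $x_0\in X$, the random $\delta$-orbit starting at $x_0$ is almost surely not $\vep$-shadowed.
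\end{maincorollary}

Our starting point is the argument of \cite{SVY}, which in turn builds on \cite{BDT}. Gluing orbit segments forces one fixed compact disk of $W^u(p)$ to do more near $q$ than its dimension permits. In \cite{SVY} the dimension count is made through the holonomy of the strong unstable foliation. Here there is no such foliation. Instead we represent the passage near $q$ by a linear map on a larger space, and count dimensions there by means of tame geometry. This proves Theorem \ref{analytic}. For $C^\infty$ maps it shows, in any dimension, that shadowing forces a contact of infinite order at every point of $W^u(p)\cap W^s(q)$. Theorem \ref{smooth} then follows because shadowing produces more such tangencies than a smooth curve can carry.

The linear representation is a variant of the normal form method of Poincar\'e, Dulac and Sternberg \cite{St}. The count of tangencies uses Yomdin's reparametrizations \cite{Yo}, with a constraint on derivatives in the spirit of Burguet \cite{Bu}.

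To summarize, the problem has an affirmative answer for analytic maps and for smooth maps of three-manifolds. We do not settle it in finite smoothness, or for $C^\infty$ maps in dimension at least four beyond the cases in Theorem \ref{smooth}. Remark \ref{spiral} shows what stands in the way.

\section{Proof of Theorem \ref{analytic}}

We begin with some standard facts (see \cite{Co}). An attractor $X$ has arbitrarily small trapping neighborhoods. Hence it contains the unstable manifolds of its hyperbolic periodic points. For the same reason, if $x\in X$ and $x\ch y$, then $y\in X$ and the chains from $x$ to $y$ can be taken inside $X$. Moreover, $X$ is an attractor of $f^m$ for each $m\ge1$, and shadowability on $X$ passes from $f$ to $f^m$. Thus the next lemma reduces both theorems to the case of fixed points.

\begin{lem}\label{fixed}
Let $p\ch q$ be periodic points with a common period $m$. Then some point $q'$ in the orbit of $q$ satisfies $p\ch q'$ for $f^m$. If $q\ch p$, then also $q'\ch p$ for $f^m$.
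\end{lem}

\begin{proof}
Prolong a $\delta$-chain from $p$ to $q$ along the orbit of $q$ until its length is a multiple of $m$, and keep every $m$-th point. The endpoint is $f^j(q)$ with $0\le j<m$, and one value of $j$ occurs for arbitrarily small $\delta$. Put $q'=f^j(q)$.

If $q\ch p$, the same argument gives $q\ch f^i(p)$ for $f^m$ and some $i$. The chain relation of $f^m$ is transitive and is preserved by $f$. So with $l=i+j$ we get
$p\ch q'\ch f^l(p)\ch f^{2l}(p)\ch\dots\ch f^{ml}(p)=p$.
\end{proof}

For the rest of this section, $f$ is $C^\infty$ and shadowable on $X$, and $p,q\in X$ are hyperbolic fixed points with
$$k:=\ind(p)<\ind(q)=:N.$$
Fix $\vep_0>0$ and compact embedded disks $W^u_\loc(p)$ and $W^s_\loc(q)$ with the following property. A point whose backward orbit stays $2\vep_0$-close to $p$ lies in $W^u_\loc(p)$, and a point whose forward orbit stays $2\vep_0$-close to $q$ lies in $W^s_\loc(q)$. Local invariant manifolds are $C^\infty$, and they are analytic when $f$ is (see \cite{CFL}).

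Choose coordinates $(s,u)\in\R^{\dim M-N}\times\R^N$ centered at $q$, analytic when $f$ is, in which the local stable and unstable manifolds are $\{u=0\}$ and $\{s=0\}$. Write $f=(f_s,f_u)$ and $A=\partial_uf_u(0)$. For suitable Euclidean norms there are $\lambda<1<\mu$ such that, for all small $\rho>0$,
\begin{equation}\label{rates}
|f_s(s,u)|\le\lambda|s|,\qquad |f_u(s,u)|\ge\mu|u|
\qquad\text{on }V:=\{|s|\le\rho,\ |u|\le\rho\}.
\end{equation}
We set $V_n=\bigcap_{i=0}^nf^{-i}(V)$.

\begin{lem}\label{fill}
\textup{(a)} If $p\ch q$, then $W^u(p)\cap W^s(q)\ne\emptyset$.

\textup{(b)} Let $x=(s,0)$, $|s|<\rho$, be a point of $W^u(p)$, and let $D$ be a neighborhood of $x$ in $W^u(p)$. For every $z=(0,u)$ with $|u|<\rho$ there are points $y_n\in D\cap V_n$, defined for all large $n$, such that $f^n(y_n)\to z$.
\end{lem}

\begin{proof}
(a) Extend a fine chain from $p$ to $q$ by constant sequences at both ends. A point which $\vep_0$-shadows the result belongs to $W^u(p)\cap W^s(q)$.

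(b) Put $x_i=f^i(x)$ for $i\le n/2$ and $x_i=f^{i-n}(z)$ for $i>n/2$. This sequence lies in $X$, and its only jump tends to zero as $n\to\infty$. So it is $\vep_n$-shadowed by a point $y_n$, where $\vep_n\to0$. In particular $f^n(y_n)\to z$. The forward orbit of $x$ and the backward orbit of $z$ lie in a compact subset of the interior of $V$. Hence $y_n\in V_n$ for large $n$.

Take $T$ such that the backward orbit of $f^{-T}(x)$ stays $\vep_0$-close to $p$. For large $n$ the points $f^{-T}(y_n)$ lie in the embedded disk $W^u_\loc(p)$, and they converge to $f^{-T}(x)$. Therefore $y_n\to x$ in the intrinsic topology of $W^u(p)$, and $y_n\in D$ for large $n$.
\end{proof}

Thus the iterates of a $k$-dimensional disk become dense in an $N$-dimensional one. The next lemma says that linear maps cannot do this to a tame set.

We call a set \emph{definable} if it is globally subanalytic. These sets form an o-minimal structure \cite{vdD1}. It contains the semialgebraic sets, and the image of a closed ball under any map that is analytic near the ball. We use three facts from \cite[Chapters 4 and 6]{vdD2}:
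\begin{itemize}
\item definable maps do not raise dimension;
\item a definable family of nonempty sets has a definable section;
\item $\dim(\overline Y\setminus Y)<\dim Y$ for every nonempty definable set $Y$.
\end{itemize}
A set is \emph{$\vep$-dense in $B$} if every point of $B$ is within $\vep$ of it.

\begin{lem}\label{tame}
Let $Z\subset\R^m$ be definable with $\dim Z<N$, and let $B\subset\R^N$ be a closed ball. There is $\vep>0$ such that no linear image of $Z$ in $\R^N$ is $\vep$-dense in $B$.
\end{lem}

\begin{proof}
Otherwise there is a definable family of linear maps $P_\tau\colon\R^m\to\R^N$, $0<\tau<1$, such that $P_\tau(Z)$ is $\tau$-dense in $B$. The set
$Y=\{(\tau,P_\tau z):0<\tau<1,\ z\in Z\}$
has dimension at most $\dim Z+1\le N$. But $\overline Y\setminus Y$ contains $\{0\}\times B$, which has dimension $N$. This is impossible.
\end{proof}

Because of resonances and small divisors, $f$ need not be linearizable at $q$. The following substitute always exists. Note that the spectrum of $L$ is controlled independently of $R$.

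\begin{prop}\label{factor}
Let $R\ge1$. If $\rho$ is small enough, there are a complex $m\times m$ matrix $L$, all of whose eigenvalues are eigenvalues of $A$, and a $C^{R+1}$ map $\Phi$ from a neighborhood of $V\cup f(V)$ to $\C^m$, such that:
\begin{enumerate}
\item $\Phi(s,0)=0$, and $\partial_u\Phi(0)$ is injective;
\item $|\Phi(f(s,u))-L\Phi(s,u)|\le C|u|^{R+1}$ on $V$, for some constant $C$.
\end{enumerate}
If $f$ is analytic, then so is $\Phi$.
\end{prop}

\begin{proof}
Composition with $f$ takes jets of order $2R+1$ at $f(y)$ linearly to jets of the same order at $y$. Let $K$ bound the norm of this operation for $y$ in a fixed neighborhood of the origin. In the analytic case we take a complex neighborhood. Choose an integer $S>2R+1$ with
\begin{equation}\label{S}
K\lambda^{S-2R-1}<1.
\end{equation}

We first solve the problem up to finite order. Consider the ring of germs at $0$ of complex-valued functions, smooth or analytic according to $f$. Let $\mathfrak u$ and $\mathfrak s$ be the ideals generated by the coordinates of $u$ and of $s$. They consist of the germs vanishing on $\{u=0\}$ and on $\{s=0\}$, so composition with $f$ preserves them. It therefore induces a linear map $F$ on
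$$Q=\mathfrak u/(\mathfrak u^{R+1}+\mathfrak u\mathfrak s^S).$$
By Taylor's formula, $Q$ is spanned by the finitely many monomials $s^\beta u^\alpha$ with $1\le|\alpha|\le R$ and $|\beta|<S$.

The map $\partial\colon Q\to(\C^N)^*$, $\varphi\mapsto\partial_u\varphi(0)$, is well defined and onto, and $\partial(F\varphi)=(\partial\varphi)A$. So it vanishes on each generalized eigenspace of $F$ whose eigenvalue is not an eigenvalue of $A$. Let $Q_0$ be the sum of the remaining generalized eigenspaces. Then $\partial|_{Q_0}$ is onto. Represent a basis of $Q_0$ by linear combinations of the above monomials, and let $\Phi_0$ be the column vector that they form. Then $\Phi_0$ satisfies (1), and
$$\Phi_0\circ f-L\Phi_0=e+e',$$
where the eigenvalues of $L$ are eigenvalues of $A$, the entries of $e$ lie in $\mathfrak u\mathfrak s^S$, and those of $e'$ lie in $\mathfrak u^{R+1}$. Take $\rho$ so small that these relations hold near $V$.

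Next we remove $e$. For a function $\varphi$ defined near the disk $\{|s|\le\rho,\ u=0\}$, write
$$J\varphi(s,u)=\sum_{|\alpha|\le R}\partial_u^\alpha\varphi(s,0)\frac{u^\alpha}{\alpha!},$$
and put
\begin{equation}\label{series}
\Phi=\Phi_0+\sum_{n\ge0}L^{-n-1}J(e\circ f^n).
\end{equation}
The jet of order $2R+1$ of $e$ at $(s,0)$ is $O(|s|^{S-2R-1})$. By \eqref{rates}, the jet of the same order of $e\circ f^n$ at $(s,0)$ is then $O(K^n\lambda^{(S-2R-1)n})$, uniformly for $|s|\le\rho$. The matrices $L^{-n}$ are bounded. By \eqref{S}, the coefficients of the polynomials in $u$ appearing in \eqref{series} form series which converge in $C^{R+1}$. In the analytic case the same estimates hold for complex $s$, so their sums are holomorphic in $|s|<\rho$. Property (1) persists, since the entries of $e\circ f^n$ lie in $\mathfrak u\mathfrak s$.

As $f$ preserves $\{u=0\}$, we have $J((J\varphi)\circ f)=J(\varphi\circ f)$. Hence
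$$J(\Phi\circ f-L\Phi)=Je+\sum_{n\ge0}L^{-n-1}J(e\circ f^{n+1})-\sum_{n\ge0}L^{-n}J(e\circ f^n)=0.$$
After a slight decrease of $\rho$, Taylor's formula gives (2).
\end{proof}

We say that $x\in W^u(p)\cap W^s(q)$ is a \emph{contact of finite order} if there are disks $D\subset W^u(p)$ and $D'\subset W^s(q)$, each a neighborhood of $x$ in its manifold, and constants $c>0$, $\ell\ge1$, such that
$$d(y,D')\ge c\,d(y,x)^\ell\qquad\text{for all }y\in D.$$
This condition passes to the iterates of $x$, with the same $\ell$. It holds with $\ell=1$ when $T_xW^u(p)\cap T_xW^s(q)=\{0\}$. We can now carry out the dimension count on which both theorems rest.

\begin{prop}\label{key}
Suppose that there is a point $x\in W^u(p)\cap W^s(q)$. Then $f$ is not analytic, and $x$ is not a contact of finite order. In particular, $T_xW^u(p)\cap T_xW^s(q)\neq\{0\}$.
\end{prop}

\begin{proof}
Assume that $f$ is analytic, in which case we put $\ell=1$, or that $x$ is a contact of finite order with exponent $\ell$. Fix $\nu$ larger than the spectral radius of $A$, and choose $R$ with
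\begin{equation}\label{R}
\nu<\mu^{(R+1)/\ell}.
\end{equation}
Take $\rho$, $L$ and $\Phi$ from Proposition \ref{factor}. Then $\|L^n\|=O(\nu^n)$. Replacing $x$ by a forward iterate, we may assume that $x=(s,0)$ with $|s|<\rho$. Let $D\subset V$ be a small disk around $x$ in $W^u(p)$. We parametrize it by an embedding $\psi$ of a closed ball of $\R^k$, with $\psi(0)=x$. When $f$ is analytic we take $\psi$ analytic near this ball.

Put $E=\Phi\circ f-L\Phi$. For $y\in V_n$ we have
\begin{equation}\label{telescope}
L^n\Phi(y)=\Phi(f^n(y))-\sum_{j=1}^nL^{j-1}E(f^{n-j}(y)).
\end{equation}
By \eqref{rates}, the $u$-coordinate of $f^{n-j}(y)$ has norm at most $\rho\mu^{-j}$. So the $j$-th term of the sum is $O(\nu^j\mu^{-(R+1)j})$, uniformly in $n$ and $y$. These bounds are summable by \eqref{R}. For $z=(0,u)\in V$ define
$$H(u)=\Phi(z)-\sum_{j\ge1}L^{j-1}E(f^{-j}(z)).$$
Here the $j$-th term is $O(\nu^j\mu^{-(R+1)j}|u|^{R+1})$. Thus $H$ is continuous and
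$H(u)=\partial_u\Phi(0)u+O(|u|^2)$.
If $y_n\in V_n$ and $f^n(y_n)\to z$, then \eqref{telescope} and dominated convergence give
\begin{equation}\label{limit}
L^n\Phi(y_n)\to H(u).
\end{equation}

Let $P\colon\C^m\to\R^N$ be a real-linear left inverse of $\partial_u\Phi(0)|_{\R^N}$. Then $PH(u)=u+O(|u|^2)$. By Brouwer's fixed point theorem, the image of $\{|u|<\rho\}$ under $PH$ contains a closed ball $B$. Lemma \ref{fill}(b) and \eqref{limit} show that each point of $B$ is the limit of a sequence $PL^n\Phi(y_n)$ with $y_n\in D\cap V_n$. Since $B$ is compact, we obtain:
\begin{equation}\label{dense}
\text{for every $\vep>0$, the set $PL^n\Phi(D\cap V_n)$ is $\vep$-dense in $B$ for large $n$.}
\end{equation}

If $f$ is analytic, then $Z=\Phi(D)$ is definable and $\dim Z\le k<N$. So \eqref{dense} contradicts Lemma \ref{tame}.

Suppose instead that the contact has finite order. If $D$ is small, the $u$-coordinate of $\psi(t)$ has norm at least $c'|t|^\ell$ for some $c'>0$. Therefore $\psi(t)\in V_n$ implies $|t|=O(\mu^{-n/\ell})$. Put $v(t)=(t^\alpha)_{1\le|\alpha|\le R}$. As $\Phi(x)=0$, Taylor's formula gives a linear map $\Gamma$ with
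$\Phi(\psi(t))=\Gamma v(t)+O(|t|^{R+1})$.
For $\psi(t)\in V_n$ it follows that
$$PL^n\Phi(\psi(t))=PL^n\Gamma v(t)+O\big(\nu^n\mu^{-n(R+1)/\ell}\big).$$
The error tends to zero by \eqref{R}. Hence \eqref{dense} contradicts Lemma \ref{tame}, applied to the $k$-dimensional semialgebraic set $Z=v(\R^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Suppose that $f$ is shadowable on $X$. By Lemma \ref{fixed} we may assume that $p$ and $q$ are fixed. Lemma \ref{fill}(a) provides a point of $W^u(p)\cap W^s(q)$. Since $f$ is analytic, this contradicts Proposition \ref{key}.
\end{proof}

\begin{rem}\label{spiral}
A smooth curve with a contact of infinite order can satisfy the conclusion of Lemma \ref{fill}(b); compare \cite{Pe}. Take $f(s,u)=(s/2,2u)$ on $\R\times\C$, with $\rho=1$. Let $\psi(t)=(\frac12+t,\,e^{-1/t+i/t^2})$ for $t>0$, and $\psi(t)=(\frac12+t,0)$ for $t\le0$. Given $0<|u|<1$, one can choose $t_n$ with
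$1/t_n=n\log2-\log|u|+O(1/n)$ and $1/t_n^2\equiv\arg u \pmod{2\pi}$.
Then $f^n(\psi(t_n))\to(0,u)$. So in the smooth case the study of a single heteroclinic orbit, as carried out above, is not enough.
\end{rem}

\section{Proof of Theorem \ref{smooth}}

We shall show that shadowing creates so many points of $W^u(p)\cap W^s(q)$ that they cannot all be tangencies. Shadowing does not depend on the metric. So we assume that $M$ is a submanifold of a Euclidean space $\R^a$, with the Euclidean distance.

Given $r\ge2$, a $C^r$ curve $\omega\colon[0,1]\to\R^a$ is \emph{$\vep$-bounded} if $|\omega^{(i)}|\le\vep$ for $1\le i\le r$. Its image then has diameter at most $\vep$. By a \emph{reparametrization} we mean an affine map $\theta\colon[0,1]\to[0,1]$, possibly constant. If $\omega$ is $\vep$-bounded, then so is $\omega\circ\theta$.

\begin{lem}\label{yomdin}
For each $r\ge2$ there is a constant $c_r$ with the following property. Let $\varphi\colon[0,1]\to\R^a$ be a $C^r$ curve with $|\varphi^{(r)}|\le G\vep$, where $G\ge1$. Let $Y$ be one of the sets
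$$\{t:|\varphi(t)-z|\le\vep\}\quad(z\in\R^a),\qquad\{t:|\varphi'(t)|\le\vep\}.$$
Then $Y$ is covered by the images of at most $c_rG^{1/r}$ reparametrizations $\theta$ for which $\varphi\circ\theta$ is $\vep$-bounded.
\end{lem}

\begin{proof}
Cut $[0,1]$ into $\lceil G^{1/r}\rceil$ equal intervals and rescale each of them to $[0,1]$. The corresponding part of $Y$ is contained in the set of the same type for the rescaled curve. So it suffices to treat $G=1$.

Let $Q$ be the Taylor polynomial of $\varphi$ at $0$ of degree $r-1$. All derivatives of $\varphi-Q$ of orders $0,\dots,r$ are bounded by $\vep$. Thus $Y$ is contained in $\{|Q-z|\le2\vep\}$ or in $\{|Q'|\le2\vep\}$, respectively. Each of these sets is defined by a polynomial inequality of degree at most $2r-2$, so it is a union of at most $2r$ compact intervals.

Let $\theta$ parametrize one of these intervals. Then $|Q\circ\theta-z|\le2\vep$, or $|(Q\circ\theta)'|\le2\vep$, on all of $[0,1]$. Norms on the space of polynomials of degree less than $r$ are equivalent. Hence the derivatives of $\varphi\circ\theta$ of orders $1,\dots,r$ are bounded by $c\vep$, where $c$ is a positive integer depending only on $r$. It remains to cut the interval into $c$ equal parts.
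\end{proof}

The next proposition concerns orbits that start on a curve. Once its tangent vector has reached its maximal length, such an orbit has very few possible continuations.

\begin{prop}\label{count}
Let $f$ be $C^\infty$ and $\eta>0$. There are $r\ge2$ and $m_0$ such that the following holds for each $m\ge m_0$ and all $\vep>0$ that are small enough, depending on $m$. Let $g$ be $f^m$ or $f^{-m}$, let $\omega$ be an $\vep$-bounded curve in $M$, let $z\in M$, and let $0\le j\le n$. Denote by $Y$ the set of $t\in[0,1]$ such that
\begin{align*}
|g^i(\omega(t))-g^i(z)|&\le\vep &&\text{for }0\le i\le j,\\
|(g^i\circ\omega)'(t)|&\le|(g^j\circ\omega)'(t)| &&\text{for }j\le i\le n.
\end{align*}
Then $Y$ is covered by at most $e^{\eta mn}$ intervals $I$ such that $g^i(\omega(I))$ has diameter at most $\vep$ for all $0\le i\le n$.
\end{prop}

\begin{proof}
Extend $f$ and $f^{-1}$ to compactly supported smooth maps of $\R^a$. Let $K\ge1$ bound their first derivatives, and extend $g$ by the $m$-th iterate of the appropriate one. Choose $r\ge2$ with $(\log K)/r<\eta/2$. Then choose $m_0$ such that
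$$\kappa:=c_r(2K^m)^{1/r}\le e^{\eta m}\qquad\text{for }m\ge m_0.$$
If $\zeta$ is an $\vep$-bounded curve, the chain rule gives $(g\circ\zeta)^{(r)}=Dg(\zeta)\zeta^{(r)}+O(\vep^2)$, with a constant depending only on $g$ and $r$. So $|(g\circ\zeta)^{(r)}|\le2K^m\vep$ when $\vep$ is small.

We prove by induction on $i\le n$ that $Y$ is covered by the images of at most $\kappa^i$ reparametrizations $\theta$ such that $g^l\circ\omega\circ\theta$ is $\vep$-bounded for all $0\le l\le i$. For $i=0$ take the identity. Given such a $\theta$ at step $i<n$, put $\varphi=g^{i+1}\circ\omega\circ\theta$. Then $|\varphi^{(r)}|\le2K^m\vep$.

If $i<j$, then $|\varphi-g^{i+1}(z)|\le\vep$ on $\theta^{-1}(Y)$. If $i\ge j$, then $\theta'$ is constant and $g^j\circ\omega\circ\theta$ is $\vep$-bounded, so
$$|\varphi'|\le|(g^j\circ\omega\circ\theta)'|\le\vep\qquad\text{on }\theta^{-1}(Y).$$
In both cases Lemma \ref{yomdin} replaces $\theta$ by at most $\kappa$ reparametrizations with the property required at step $i+1$. The case $i=n$ gives the proposition.
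\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Suppose that $f$ is shadowable on $X$. By Lemma \ref{fixed} we may assume that $p$ and $q$ are fixed. Since $W^u(p)$ is a curve, Proposition \ref{key} gives
\begin{equation}\label{tangent}
T_yW^u(p)\subset T_yW^s(q)\qquad\text{for every }y\in W^u(p)\cap W^s(q).
\end{equation}

\smallskip
\noindent\emph{Step 1. A set with positive entropy.}
In case (i), let $\Lambda$ be the chain recurrence class of $p$. It contains $q$ and all of $W^u(p)\cap W^s(q)$. Take $\vep'<\min\{\vep_0,d(p,q)/3\}$, and let $\delta'$ be given by shadowing. There is $T'$ such that each ordered pair of points of $\{p,q\}$ is joined by a $\delta'$-chain in $X$ of length exactly $T'$.

For a word $(w_1,\dots,w_n)\in\{p,q\}^n$, concatenate these chains so as to be at $w_i$ at time $iT'$, at $p$ for all times $\le0$, and at $q$ for all times $\ge(n+1)T'$. The shadowing points lie in $W^u(p)\cap W^s(q)\subset\Lambda$. For different words, their orbits are more than $d(p,q)/3$ apart at some time in $[0,nT']$. Hence $h_{\rm top}(f|_\Lambda)\ge(\log2)/T'$.

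In case (ii), the Birkhoff--Smale theorem gives a transitive, locally maximal hyperbolic set $\Lambda$ that contains $q$ and has positive entropy. The set $W^s(q)\cap\Lambda$ is dense in $\Lambda$. By the stable manifold theorem there are $\vep_1,C_1>0$ and $\lambda_1<1$ with the following property. If the forward orbit of $y$ stays $\vep_1$-close to that of a point $x\in\Lambda\cap W^s(q)$, then $y\in W^s(q)$ and
\begin{equation}\label{contract}
|Df^i(v)|\le C_1\lambda_1^i|v|\qquad\text{for }v\in T_yW^s(q),\ i\ge0.
\end{equation}

In both cases $\Lambda$ is a compact invariant subset of $X$, we have $p\ch x$ for every $x\in\Lambda$, and $0<h:=h_{\rm top}(f|_\Lambda)<\infty$.

\smallskip
\noindent\emph{Step 2. Choice of constants.}
Apply Proposition \ref{count} with $\eta=h/10$, and fix $m\ge m_0$. In case (ii) we also require $C_1\lambda_1^m\le1$. Put $g=f^m$ and $H=mh=h_{\rm top}(g|_\Lambda)$.

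Choose $\vep\le\vep_0$ small enough for Proposition \ref{count}, and with $\vep\le\vep_1$ in case (ii). By the definition of entropy we can also arrange that, for infinitely many $n$, there is a set $S_n\subset\Lambda$ with
\begin{equation}\label{many}
\#S_n\ge e^{0.9Hn}
\end{equation}
in which any two points are more than $3\vep$ apart under $g^i$ for some $0\le i\le n$. In case (ii) we take $S_n\subset W^s(q)$, which is possible by density.

There is also a constant $b_0$ such that, for every $j\ge0$, the set $\Lambda$ is covered by at most $b_0e^{1.1Hj}$ dynamical balls
$$\{y:|g^i(y)-g^i(z)|\le\vep\text{ for }0\le i\le j\}.$$
We take $b_0$ so that the same holds for $g^{-1}$.

\smallskip
\noindent\emph{Step 3. Many heteroclinic points.}
Let $\delta$ correspond to $\vep$ in the definition of shadowability for $f$. By compactness there is $T$ such that $p$ is joined to every point of $\Lambda$ by a $\delta$-chain of $f$ in $X$ of length $mT$. Indeed, the points reached by chains of length at most a given number form a relatively open set, and a chain can be prolonged by waiting at $p$. In case (i) we may likewise assume that every point of $\Lambda$ is joined to $q$ by such a chain.

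Given $x\in S_n$, consider a pseudo-orbit of $f$ which is at $p$ up to time $-mT$, then follows one of these chains, and is at $x$ at time $0$. In case (ii) it continues along the whole forward orbit of $x$. In case (i) it follows that orbit up to time $mn$, moves to $q$ in $mT$ steps, and stays there.

Choose a point which $\vep$-shadows this pseudo-orbit, and let $Y_n$ be the set of the chosen points. Then $\#Y_n=\#S_n$, and any two points of $Y_n$ are more than $\vep$ apart under $g^i$ for some $0\le i\le n$. Moreover,
$$Y_n\subset\gamma\cap W^s(q),\qquad\text{where }\gamma=g^T(W^u_\loc(p)).$$
In case (i) we also have $Y_n\subset\Lambda$ and $g^n(Y_n)\subset\sigma:=g^{-T}(W^s_\loc(q))$.

The compact arcs $\gamma$ and, in case (i), $\sigma$ do not depend on $n$. Cover each of them by at most $b$ immersed $\vep$-bounded curves contained in it, where $b$ is independent of $n$.

\smallskip
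\noindent\emph{Step 4. Few tangencies.}
For $y\in Y_n$ let $v_y$ be a unit vector tangent to $\gamma$ at $y$. By \eqref{tangent}, it is tangent to $W^s(q)$.

In case (ii), \eqref{contract} gives $|Dg^i(v_y)|\le|v_y|$ for all $i\ge0$. Let $\omega$ be one of the $b$ curves covering $\gamma$. Proposition \ref{count} applies with $j=0$ and $z=\omega(0)$ to all the points of $Y_n$ on $\omega$. Each of the resulting intervals accounts for at most one point of $Y_n$. Thus $\#Y_n\le be^{0.1Hn}$, which contradicts \eqref{many} for large $n$.

In case (i), choose $j(y)\in\{0,\dots,n\}$ at which $|Dg^j(v_y)|$ is maximal. Fix $j\le n/2$. Apply Proposition \ref{count} to each of the $b$ curves covering $\gamma$ and each of the dynamical balls of length $j$ covering $\Lambda$. The number of points with $j(y)=j$ is then at most
$$b\,b_0\,e^{1.1Hj}e^{0.1Hn}\le b\,b_0\,e^{0.65Hn}.$$

For $j>n/2$ we reverse time. The vector $Dg^n(v_y)$ is tangent to $\sigma$ at $g^n(y)\in\Lambda$. Among its first $n+1$ iterates under $Dg^{-1}$, starting with the zeroth, the one of order $n-j<n/2$ has maximal length. So the same bound follows from Proposition \ref{count}, applied to $g^{-1}$ and the curves covering $\sigma$. Summing over $j$ gives
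$$\#Y_n\le(n+1)\,b\,b_0\,e^{0.65Hn}.$$
This contradicts \eqref{many} for large $n$, and Theorem \ref{smooth} is proved.
\end{proof}

\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{dim3}]
The orbit of a sink or of a source is an entire chain recurrence class. So the two periodic points are saddles, and we may name them $p$ and $q$ with $\ind(p)=1$ and $\ind(q)=2$. Then $\dim W^s(q)=1$ and $p\ch q\ch p$. Case (i) of Theorem \ref{smooth} applies with $X=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
Let $U$ be a trapping neighborhood defining $X$. By Katok's closing lemma \cite{Ka}, for a $C^2$ diffeomorphism every neighborhood of the support of a hyperbolic ergodic measure contains a hyperbolic periodic point whose index is the number of positive exponents. Periodic points in $U$ belong to $X$. Thus $X$ contains hyperbolic periodic points with different indices. By Theorem \ref{analytic}, or by Theorem \ref{smooth} as in the preceding proof, $f$ is not shadowable on $X$.

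The rest of the argument is the passage to random orbits used in \cite{YY}. There is $\vep>0$ such that, for every $\delta>0$, some $\delta$-pseudo-orbit in $X$ is not $2\vep$-shadowed. By compactness, a finite piece $z_0,\dots,z_l$ of it is already not $2\vep$-shadowed. Take $\delta$ so small that random $\delta$-orbits starting in $\overline U$ remain in $\overline U$.

The orbit of any $x\in\overline U$ accumulates on $X$, which is chain transitive. So there is a $\delta$-chain that starts at $x$ and ends with the block $z_0,\dots,z_l$. Every sequence close enough to this one is also a $\delta$-chain. Hence a random $\delta$-orbit starting near $x$ follows it within distance $\vep$, with a probability bounded away from zero.

By compactness of $\overline U$, there are $T$ and $\alpha>0$ such that, from any starting point in $\overline U$, a block $\vep$-close to $z_0,\dots,z_l$ appears within $T$ steps with probability at least $\alpha$. By the Markov property, such a block appears almost surely. An orbit which $\vep$-shadowed the random orbit would then $2\vep$-shadow $z_0,\dots,z_l$, which is impossible.
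\end{proof}

\end{document}
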